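\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{And\^o's dilation theorem for cycle-free semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the monoids all of whose contractive representations have isometric dilations. We prove that every monoid with a left cycle-free presentation, in the sense of Adian, has this property. In particular, And\^o's theorem remains true when $ab=ba$ is replaced by any relation whose two sides begin with different letters. The theorem extends to dynamical systems and product systems. It also has a converse: a noetherian cancellative monoid has the dilation property if and only if it has a left cycle-free presentation, if and only if it is right LCM and its divisibility order contains no crown. The absence of crowns also characterizes the dilation property for submonoids of amenable groups. This settles the question for all Artin monoids and all cancellative commutative monoids.
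\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a monoid and let $T:P\to\cB(\cH)$ be a representation by contractions. An isometric dilation of $T$ is a representation $V$ of $P$ by isometries on a larger Hilbert space such that
\[T_p=P_\cH V_p\big|_\cH\qquad(p\in P).\]
We say that $P$ has the \emph{dilation property} if every such $T$ has an isometric dilation. Sz.-Nagy \cite{Nagy} proved that $\bN$ has this property, And\^o \cite{Ando} proved it for $\bN^2$, and Parrott \cite{Parrott} showed that it fails for $\bN^3$. These results raise the problem of deciding which monoids have the dilation property.

Much of the later work avoids Parrott's obstruction by imposing a positivity condition on $T$. For right LCM monoids, B.~Li \cite{Li} showed that a Brehmer-type condition characterizes the existence of a Nica-covariant dilation. Laca and Li \cite{LacaLi} identified that condition as complete positivity on a semigroup dynamical system, and Li and Suryawanshi \cite{LiSur} obtained an And\^o-type theorem under regularity hypotheses of the same kind. Unconditional results are scarcer. They are known for totally ordered abelian groups \cite{Mlak}, for $\mathbb{R}_+^2$ \cite{Sloc}, for free monoids \cite{Boz}, and for the relation $ab=ba^n$ \cite{DK}. Opela \cite{Opela} proved that contractions commuting according to a graph always dilate to unitaries commuting in the same way exactly when the graph has no cycle.

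In this paper we show that And\^o's theorem depends only on the first letters of the relation. The \emph{left graph} of a presentation, introduced by Adian \cite{Adian}, has the generators as its vertices, and each relation $u=v$ contributes an edge joining the first letters of $u$ and $v$. Our main result, Theorem~\ref{thm.main}, says that \emph{if the left graph is a forest, then the monoid has the dilation property}. The relations may have any lengths, and no finiteness or amenability is assumed. If the graph of last letters is also a forest, then there are unitary dilations. For example, two contractions satisfying one of the relations
\[ABA=BAB,\qquad AB^m=B^nA,\qquad A^m=B^n\qquad(m,n\geq1)\]
dilate to unitaries satisfying the same relation. We prove the theorem with coefficients in $\mathrm{C}^*$-correspondences, so it also extends Solel's form of And\^o's theorem \cite{Solel}.

Our second result, Theorem~\ref{thm.char}, is a converse. A cancellative monoid that is noetherian, for instance one with a homogeneous presentation, has the dilation property \emph{only if} it has a presentation of this kind, and in that case it is right LCM. The obstruction can be seen in the divisibility order, as a finite configuration called a crown. Crowns are also the only obstruction for submonoids of amenable groups. They obstruct dilation in every cancellative monoid, but outside these two classes we do not know whether their absence suffices.

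The closest precedent for the second result is Davidson's theorem \cite{Davidson}, which characterizes by an interpolation condition the finite digraph algebras whose locally contractive representations are completely contractive. For a monoid one needs dilations on the divisibility order that are also invariant under translation. In the amenable case this is a matter of finite approximation and averaging, so that part of Theorem~\ref{thm.char} is close to Davidson's result. In general no averaging is available. We instead weaken the relations by a parameter $r<1$ and solve the weakened problem on finite subsets of $P$. The resulting inner products turn out to be polynomials in $r$ that are bounded on the complex unit disc. The Schwarz lemma then forces them to converge to a translation invariant limit, after which we let $r$ tend to $1$.

Section~\ref{sec.prelim} fixes our conventions on presentations and correspondences. In Section~\ref{sec.defect} we reduce the dilation problem to the realization of a system of defect spaces. Section~\ref{sec.main} constructs these realizations and proves Theorem~\ref{thm.main}. In Section~\ref{sec.crown} we study crowns and prove Theorem~\ref{thm.char}. Section~\ref{sec.ex} treats unitary dilations, one-relator, Artin and commutative monoids, and dynamical systems.

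\section{Preliminaries}\label{sec.prelim}

\subsection{Monoids and presentations}

The identity of a monoid $P$ is denoted by $e$, and representations are unital. We write $x\leq y$ when $y\in xP$. A left-cancellative monoid is \emph{right LCM} if any two elements with a common upper bound have a least one. We call $P$ \emph{noetherian} if there is no infinite sequence $p_n=r_np_{n+1}s_n$ with $(r_n,s_n)\neq(e,e)$ for all $n$. This excludes nontrivial units and makes $\leq$ a well-founded partial order. It holds whenever $P$ has an additive length function with values in $\bN$ that vanishes only at $e$.

Let $P=\langle S\mid\cR\rangle$ be a monoid presentation, possibly infinite. Both sides of every relation are assumed to be nonempty words. We use the same symbol for a word and for the element that it represents.

\begin{definition}
The \emph{left graph} of $\langle S\mid\cR\rangle$ has vertex set $S$ and one edge for each relation $u=v$, joining the first letters of $u$ and $v$. The presentation is \emph{left cycle-free} if this graph is a forest; in particular, it has no loops or multiple edges. \emph{Right cycle-free} presentations are defined using last letters.
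\end{definition}

Adian proved that a left cycle-free presentation defines a left-cancellative monoid \cite{Adian}. We only need the following consequence, which has a short direct proof.

\begin{lemma}\label{lm.acyclic}
Let $P=\langle S\mid\cR\rangle$ be left cycle-free. If $x\in P$ and $w$ is a word with $xw=x$, then $w$ is empty. Hence $\leq$ is a partial order, and $x<xc$ for every $c\in S$.
\end{lemma}

\begin{proof}
Let $w_0,\dots,w_k$ be words, each obtained from the preceding one by applying a relation. We build a directed graph with edges labelled by $S$, and with vertices $s,t$, such that each $w_i$ labels a path from $s$ to $t$ and no edge leaves $t$. At every vertex $y\neq t$ we maintain three conditions. The edges leaving $y$ have distinct labels. These labels span a subtree of the left graph. For each relation in that subtree, the two sides label paths from $y$ with a common endpoint.

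Start with a path labelled $w_0$. Suppose the next step replaces $au'$, read from $y$ to $y'$, by $bv'$, where $a,b\in S$. If an edge labelled $b$ already leaves $y$, then this relation belongs to the subtree at $y$, so $bv'$ already labels a path from $y$ to $y'$. Otherwise we attach a new path labelled $bv'$ from $y$ to $y'$. Since the left graph is a forest, the subtree at $y$ gains exactly one edge, and the conditions persist.

Now let $w_0$ represent $x$ and let $w_k=w_0w$. The path labelled $w_k$ reaches $t$ after reading $w_0$, so $w$ is empty.
\end{proof}

We shall also use Naimark's theorem in Popescu's form \cite[Theorem 3.2]{Popescu}. Let $P$ be left-cancellative, and let $K:P\times P\to\cB(\cH)$ be a positive definite kernel with $K(e,e)=I$ and $K(sp,sq)=K(p,q)$. Then $K(p,q)=P_\cH V_p^*V_q|_\cH$ for an isometric representation $V$ on a space containing $\cH$.

\subsection{Correspondences and their representations}

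Fix a unital $\mathrm{C}^*$-algebra $\cA$. By a \emph{module} we mean a Hilbert space with a unital representation of $\cA$. Operators between modules are always intertwiners. Left actions on $\mathrm{C}^*$-correspondences are unital, so $X\otimes\cK$ is a module whenever $X$ is a correspondence over $\cA$ and $\cK$ is a module. The map $A\mapsto1_X\otimes A$ is contractive and is weak operator continuous on bounded sets.

If $G(i,j):M_j\to M_i$ is a positive definite kernel of intertwiners, its \emph{Kolmogorov decomposition} is a module $\cK$ together with intertwiners $\iota_i:M_i\to\cK$ whose ranges are total and which satisfy $\iota_i^*\iota_j=G(i,j)$.

\begin{definition}\label{df.system}
A \emph{system of correspondences} over $\langle S\mid\cR\rangle$ consists of a correspondence $X_c$ for each $c\in S$ and a unitary isomorphism $t_{u,v}:X_v\to X_u$ for each relation $u=v$. Here $X_{c_1\cdots c_n}=X_{c_1}\otimes\cdots\otimes X_{c_n}$, and we put $t_{v,u}=t_{u,v}^{-1}$.

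A \emph{contractive representation} on a module $\cH$ is a family of contractions $T_c:X_c\otimes\cH\to\cH$ such that
\[T_u(t_{u,v}\otimes1)=T_v\]
for each relation, where $T_\emptyset=1$ and $T_{cw}=T_c(1\otimes T_w)$. An \emph{isometric co-extension} of $T$ is a representation by isometries $V_c$ on a module $\cH\oplus\cK$ such that $P_\cH V_c=T_c(1\otimes P_\cH)$.
\end{definition}

For $\cA=X_c=\mathbb{C}$ and $t_{u,v}=1$, these are the contractive representations of $P$, and an isometric co-extension is an isometric dilation. A reader interested only in that case may ignore all the tensor factors below.

\section{Defect Systems}\label{sec.defect}

Fix a system of correspondences over $\langle S\mid\cR\rangle$. Given modules $D_c$ for $c\in S$, define
\[\Phi_c(\cK)=D_c\oplus(X_c\otimes\cK),\qquad\Phi_c(A)=1\oplus(1\otimes A)\]
on modules and on intertwiners. For a word $w=c_1\cdots c_n$, put $\Phi_w=\Phi_{c_1}\circ\cdots\circ\Phi_{c_n}$ and $D_w=\Phi_w(\{0\})$. Then
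\[\Phi_w(\cK)=D_w\oplus(X_w\otimes\cK),\qquad\Phi_w(A)=1\oplus(1\otimes A),\qquad D_{ww'}=\Phi_w(D_{w'}).\]
Each $\Phi_w$ preserves products, adjoints, contractions and isometries, and satisfies $\|\Phi_w(A)-\Phi_w(B)\|\leq\|A-B\|$.

\begin{definition}
A \emph{defect system} consists of modules $D_c$ and a unitary $R_{u,v}=R_{v,u}^*:D_v\to D_u$ for each relation $u=v$. For any module $\cK$ we write
\[\rho_{u,v}=R_{u,v}\oplus(t_{u,v}\otimes1):\Phi_v(\cK)\to\Phi_u(\cK).\]
A \emph{realization} of the defect system is a module $\cK$ with isometries $W_c:\Phi_c(\cK)\to\cK$ such that $W_u\rho_{u,v}=W_v$ for each relation, where $W_\emptyset=1$ and $W_{cw}=W_c\Phi_c(W_w)$.
\end{definition}

Notice that $\rho_{u,v}\Phi_v(A)=\Phi_u(A)\rho_{u,v}$ for every intertwiner $A$. The following reduction matches defect spaces in the same way as the proofs of And\^o \cite{Ando} and Solel \cite{Solel}. It holds for any presentation.

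\begin{proposition}\label{prop.reduce}
If every defect system has a realization, then every contractive representation has an isometric co-extension.
\end{proposition}

\begin{proof}
Let $T$ be a contractive representation on $\cH$. Choose an infinite cardinal $\kappa$ bounding the cardinalities of $\cA$, its state space, $\cH$ and every $X_c$. Let $Z$ be the direct sum of $\kappa$ copies of each GNS module. A module $M$ of dimension at most $\kappa$ is a direct sum of at most $\kappa$ cyclic modules, so $M\oplus Z\cong Z$.

Put $D_c=(X_c\otimes\cH)\oplus Z$. Define $d_w:X_w\otimes\cH\to D_w$ by
\[d_c\xi=(1-T_c^*T_c)^{1/2}\xi\oplus0,\qquad d_{cw}\xi=d_c(1\otimes T_w)\xi\oplus(1\otimes d_w)\xi.\]
By induction, $d_w^*d_w=1-T_w^*T_w$. Hence, for each relation $u=v$, the rule $d_v\xi\mapsto d_u(t_{u,v}\otimes1)\xi$ defines a unitary between the closed ranges of $d_v$ and $d_u$. The orthogonal complement of each range has dimension at most $\kappa$ and contains the copy of $Z$ belonging to the first letter. Both complements are therefore isomorphic to $Z$, and we obtain a unitary $R_{u,v}:D_v\to D_u$ with
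\[R_{u,v}d_v=d_u(t_{u,v}\otimes1).\]

Let $(\cK,W)$ be a realization of this defect system. For $\xi\in X_c\otimes\cH$ and $\eta\in X_c\otimes\cK$ define
\[V_c(\xi\oplus\eta)=T_c\xi\oplus W_c(d_c\xi\oplus\eta).\]
Each $V_c$ is an isometry, and induction gives $V_w(\xi\oplus\eta)=T_w\xi\oplus W_w(d_w\xi\oplus\eta)$ for every word $w$. Since $W_u\rho_{u,v}=W_v$, it follows that $V_u(t_{u,v}\otimes1)=V_v$.
\end{proof}

\section{Cycle-free Presentations and Dilation}\label{sec.main}

This section is devoted to the following extension of And\^o's theorem.

\begin{theorem}\label{thm.main}
Let $P=\langle S\mid\cR\rangle$ be a left cycle-free presentation. Then $P$ has the dilation property. More generally, every contractive representation of a system of correspondences over $\langle S\mid\cR\rangle$ has an isometric co-extension.
\end{theorem}

We fix a defect system and construct a realization in three steps. We first build approximate realizations on finite subsets of $P$. We then show that their inner products converge to a limit that does not depend on the base point. Finally we remove the error.

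\subsection{Finite models}

We need a familiar fact about kernels on trees; compare \cite{Boz}.

\begin{lemma}\label{lm.tree}
Let $M_a$ be modules indexed by the vertices of a forest. For adjacent $a,b$, let $C(a,b)=C(b,a)^*:M_b\to M_a$ be a contraction. Put $C(a,a)=1$, extend $C$ multiplicatively along simple paths, and put $C(a,b)=0$ when $a,b$ lie in different trees. Then $C$ is positive definite.
\end{lemma}

\begin{proof}
It suffices to treat a finite tree, which we build one leaf at a time. Suppose that $C(c,c')=J_c^*J_{c'}$ on the present tree and that a leaf $b$ is attached at $a$. Replace each $J_c$ by $J_c\oplus0$ and set
\[J_b\xi=J_aC(a,b)\xi\oplus\big(1-C(a,b)^*C(a,b)\big)^{1/2}\xi.\]
Then $J_b^*J_b=1$ and $J_c^*J_b=C(c,a)C(a,b)$.
\end{proof}

Fix a finite set $F\subset P$ and $r\in[0,1]$. We define modules $\cK_x$ and contractions
\[W_{x,c}:\Phi_c(\cK_{xc})\to\cK_x\qquad(x\in P,\ c\in S),\]
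all depending on $F$ and $r$. They are extended to words by $W_{x,\emptyset}=1$ and $W_{x,cw}=W_{x,c}\Phi_c(W_{xc,w})$.

For $x\notin F$, put $\cK_x=\{0\}$ and $W_{x,c}=0$. On $F$ we use downward induction, which is possible by Lemma~\ref{lm.acyclic}. Suppose that $x\in F$ and that everything is defined strictly above $x$. If the letters $a,b$ are joined by the relation $au'=bv'$, then $xau'=xbv'$ in $P$, so we may form the contraction
\begin{equation}\label{eq.C}
C_x(a,b)=r\,\Phi_a(W_{xa,u'})\,\rho_{au',bv'}\,\Phi_b(W_{xb,v'})^*:\Phi_b(\cK_{xb})\to\Phi_a(\cK_{xa}).
\end{equation}
Extend $C_x$ to $S\times S$ as in Lemma~\ref{lm.tree}, and let $(\cK_x,W_{x,c})$ be its Kolmogorov decomposition. Thus, for $x\in F$, each $W_{x,c}$ is an isometry and
\begin{equation}\label{eq.rec}
W_{x,ap}^*W_{x,bq}=\Phi_a(W_{xa,p})^*\,C_x(a,b)\,\Phi_b(W_{xb,q})
\end{equation}
for all letters $a,b$ and words $p,q$.

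Suppose that $u=v$ is a relation and that $F$ contains all prefixes of $u$ and $v$. Then $W_{e,u}$ and $W_{e,v}$ are isometries, and \eqref{eq.C} and \eqref{eq.rec} give $W_{e,u}^*W_{e,v}=r\rho_{u,v}$. Therefore
\begin{equation}\label{eq.error}
\|W_{e,u}\rho_{u,v}-W_{e,v}\|^2\leq2(1-r).
\end{equation}

\subsection{Straightening}

Formula \eqref{eq.C} allows us to move adjoints from the left of a product to the right. This is an operator version of subword reversing \cite{Dehornoy}. We need to record how the parameter $r$ enters the process.

\begin{definition}
Let $p,q$ be words. A \emph{link} from $q$ to $p$ is a pair $N=(N_0,N_1)$ of functions of a complex variable $z$ such that
\begin{enumerate}
\item $N_0(z):D_q\to D_p$ is a polynomial whose coefficients are intertwiners, and $\|N_0(z)\|\leq1$ for $|z|\leq1$;
\item either $N_1=0$, or $p=q$ in $P$ and $N_1(z)$ is a nonnegative integer power of $z$ times a unitary isomorphism $X_q\to X_p$.
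\end{enumerate}
\end{definition}

For example, $(R_{u,v},t_{u,v})$ is a link from $v$ to $u$. Links can be composed and multiplied by $z$. For any word $s$ we also have links
\[sN=\big(1_{D_s}\oplus(1\otimes N_0),\,1\otimes N_1\big),\qquad Ns=\big(N_0\oplus(N_1\otimes1_{D_s}),\,N_1\otimes1\big),\]
from $sq$ to $sp$ and from $qs$ to $ps$ respectively.

In a finite model, a link gives a contraction
\[N(r)=N_0(r)\oplus(N_1(r)\otimes1):\Phi_q(\cK_{xq})\to\Phi_p(\cK_{xp})\]
for each $x\in P$. This makes sense because either $N_1=0$ or $xp=xq$. We have $\Phi_s(N(r))=(sN)(r)$ and
\begin{equation}\label{eq.natural}
\begin{aligned}
N(r)\,\Phi_q(W_{xq,s})&=\Phi_p(W_{xp,s})\,(Ns)(r),\\
\Phi_p(W_{xp,s})^*\,N(r)&=(Ns)(r)\,\Phi_q(W_{xq,s})^*.
\end{aligned}
\end{equation}
Indeed, both sides of the first identity equal $N_0(r)\oplus(N_1(r)\otimes W_{xq,s})$, and both sides of the second equal $N_0(r)\oplus(N_1(r)\otimes W_{xq,s}^*)$.

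A \emph{straight operator} from $q$ to $p$ at $x$ is a function of $r$ of the form
\[[p',N,q']_x=\Phi_p(W_{xp,p'})\,N(r)\,\Phi_q(W_{xq,q'})^*:\Phi_q(\cK_{xq})\to\Phi_p(\cK_{xp}),\]
where $p',q'$ are words and $N$ is a link from $qq'$ to $pp'$. We refer to $(p',N,q')$ as its \emph{data}. The data do not depend on $r$.

\begin{lemma}\label{lm.product}
Let $[p',N,q']_x$ go from $q$ to $p$, and let $[q'',M,s']_x$ go from $s$ to $q$. Suppose that
\[W_{xq,q'}^*W_{xq,q''}=[w',L,w'']_{xq}+E.\]
Then
\[[p',N,q']_x\,[q'',M,s']_x=\big[p'w',\,(Nw')(qL)(Mw''),\,s'w''\big]_x+E',\qquad\|E'\|\leq\|E\|.\]
\end{lemma}

\begin{proof}
The middle two factors of the product combine to $\Phi_q(W_{xq,q'}^*W_{xq,q''})$. This is within $\|E\|$ of
\[\Phi_{qq'}(W_{xqq',w'})\,(qL)(r)\,\Phi_{qq''}(W_{xqq'',w''})^*.\]
By \eqref{eq.natural}, the first factor here moves to the left past $N(r)$, and the last moves to the right past $M(r)$. All the other factors are contractions.
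\end{proof}

\begin{lemma}\label{lm.straight}
Let $p,q$ be words.
\begin{enumerate}
\item For every $x$ and $F$, the operator $W_{x,p}^*W_{x,q}$ is straight. Its data may depend on $x$ and $F$.
\item For every $n\geq0$ there are data $(p',N,q')$, depending only on $p,q,n$, with the following property. For each $x\in P$ and all sufficiently large $F$,
\[\big\|W_{x,p}^*W_{x,q}-[p',N,q']_x\big\|=O(r^n)\qquad\text{as }r\to0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ or $q$ is empty, the operator is straight with an identity link, and both statements hold. So let $p=ap_1$ and $q=bq_1$ with $a,b\in S$. For $x\in F$, formula \eqref{eq.rec} leads to three cases.
\begin{enumerate}
\item[(i)] If $a=b$, the operator is $\Phi_a(W_{xa,p_1}^*W_{xa,q_1})$.
\item[(ii)] If $a,b$ lie in different trees, the operator is $0$.
\item[(iii)] If $a=c_0,\dots,c_k=b$ is a simple path with $k\geq1$, the operator is $r^k$ times a product of $k+2$ straight operators at $x$. These pass from $q$ through the one-letter words $c_k,\dots,c_0$ to $p$. By \eqref{eq.C} and \eqref{eq.rec}, their data depend only on $p$ and $q$.
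\end{enumerate}
Notice that $\Phi_a$ takes straight operators at $xa$ to straight operators at $x$, and that $r$ times a straight operator is straight.

For (1), if $x\notin F$ then the operator is $0$, which is straight. On $F$ we use downward induction, so we may assume (1) for all pairs of words at every $xc$ with $c\in S$. This settles case (i). In case (iii), it allows us to apply Lemma~\ref{lm.product} repeatedly with $E=0$.

For (2) we use induction on $n$, and for fixed $n$ induction on the length of $p$. For $n=0$ take the zero link. Let $n\geq1$, and take $F$ large enough to contain $x$. Case (i) follows from the statement for $p_1,q_1$, and case (ii) is trivial. In case (iii), apply Lemma~\ref{lm.product} repeatedly, using the statement for $n-1$. Only finitely many instances are needed. Hence, for large $F$, the product of the $k+2$ factors is straight up to $O(r^{n-1})$, with data independent of $x$ and $F$. The factor $r^k$ improves the error to $O(r^n)$.
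\end{proof}

\subsection{The invariant kernel}

Let $\iota_{x,p}$ be the restriction of $W_{x,p}$ to $D_p$. Define a positive definite kernel on words by
\[G_x^{F,r}(p,q)=\iota_{x,p}^*\iota_{x,q}:D_q\to D_p.\]
Its values are contractions between modules that do not depend on $x$, $F$ or $r$.

\begin{proposition}\label{prop.limit}
For $0\leq r<1$ and all words $p,q$, the norm limit
\[G^r(p,q)=\lim_{F\uparrow P}G_x^{F,r}(p,q)\]
exists and is independent of $x$.
\end{proposition}

\begin{proof}
An operator of the form $\Phi_q(A)$ is the identity on $D_q$. Hence the corner of $[p',N,q']_x$ from $D_q$ to $D_p$ is the corresponding corner of $N_0(r)$. By Lemma~\ref{lm.straight}(1), the function $r\mapsto G_x^{F,r}(p,q)$ is therefore the restriction of a polynomial that has norm at most $1$ on the closed unit disc.

Fix $n$ and $x,x'\in P$. By Lemma~\ref{lm.straight}(2), for all sufficiently large $F$ and $F'$, the difference of the polynomials belonging to $(x,F)$ and $(x',F')$ vanishes to order at least $n$ at $0$. This difference is bounded by $2$ on the disc, so the Schwarz lemma gives
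\[\big\|G_x^{F,r}(p,q)-G_{x'}^{F',r}(p,q)\big\|\leq2r^n.\]
Since $n$ is arbitrary, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $G$ be a cluster point of the kernels $G^r$ as $r\uparrow1$, in the topology of pointwise weak operator convergence. Then $G$ is positive definite. Let $(\cK,\iota_p)$ be its Kolmogorov decomposition.

In a finite model we have $\iota_{x,wp}=W_{x,w}\Phi_w(\iota_{xw,p})$. For $x\in F$ and $c\in S$ this gives $G_x^{F,r}(cp,cq)=\Phi_c(G_{xc}^{F,r}(p,q))$. The limit in Proposition~\ref{prop.limit} is the same at $x$ and at $xc$, so
\[G(cp,cq)=\Phi_c(G(p,q))=\Phi_c(\iota_p)^*\Phi_c(\iota_q).\]
The ranges of the operators $\Phi_c(\iota_p)$ are total in $\Phi_c(\cK)$. Thus there are isometries $W_c:\Phi_c(\cK)\to\cK$ with $W_c\Phi_c(\iota_p)=\iota_{cp}$. It follows that $W_w\Phi_w(\iota_p)=\iota_{wp}$ for all words $w$ and $p$.

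Let $u=v$ be a relation, and write $\rho$ for $\rho_{u,v}:D_{vp}\to D_{up}$. Since $u=v$ in $P$, every finite model satisfies
\[\iota_{e,up}\,\rho-\iota_{e,vp}=(W_{e,u}\rho_{u,v}-W_{e,v})\,\Phi_v(\iota_{v,p}).\]
By \eqref{eq.error}, the expression
\[\rho^*G(up,up)\rho-\rho^*G(up,vp)-G(vp,up)\rho+G(vp,vp)\]
has norm at most $2(1-r)$ when $G$ is replaced by $G_e^{F,r}$ with $F$ large. It therefore vanishes for $G$ itself, which means that $\iota_{up}\rho=\iota_{vp}$. Consequently
\[W_u\rho_{u,v}\Phi_v(\iota_p)=W_u\Phi_u(\iota_p)\rho=\iota_{vp}=W_v\Phi_v(\iota_p)\]
for every $p$, and so $W_u\rho_{u,v}=W_v$. Thus $(\cK,W)$ is a realization of the defect system, and Proposition~\ref{prop.reduce} completes the proof.
\end{proof}

\section{Crowns and the Dilation Property}\label{sec.crown}

\begin{definition}\label{df.crown}
A \emph{crown} in a preordered set is a family $x_i,y_i$, indexed by $i\in\mathbb{Z}/n$ with $n\geq2$, such that
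\[x_i\leq y_j\iff j\in\{i-1,i\}.\]
When $n=2$ we also require that no element $z$ satisfies $x_1,x_2\leq z\leq y_1,y_2$.
\end{definition}

The absence of crowns with $n=2$ is the Riesz interpolation property, which every right LCM monoid has. In a right LCM monoid, a crown thus amounts to a cycle of $n\geq3$ elements in which consecutive elements have a least common multiple that is not a multiple of any of the remaining elements.

\begin{theorem}\label{thm.char}
Let $P$ be a cancellative monoid, and consider the following conditions:
\begin{enumerate}
\item $P$ has the dilation property;
\item $(P,\leq)$ contains no crown;
\item $P$ has a left cycle-free presentation.
\end{enumerate}
If $P$ is noetherian, the three conditions are equivalent, and they imply that $P$ is right LCM. If $P$ embeds in an amenable group, then \textup{(1)} and \textup{(2)} are equivalent.
\end{theorem}

\subsection{The obstruction}

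We begin with a version of Parrott's argument \cite{Parrott}.

\begin{proposition}\label{prop.obstruct}
A cancellative monoid that contains a crown does not have the dilation property.
\end{proposition}

\begin{proof}
For $z\in P$ put $I(z)=\{i:x_i\leq z\}$ and $J(z)=\{j:z\leq y_j\}$. Let $Z$ be the set of $z$ for which both sets are nonempty. Then $Z$ is order convex. By Definition~\ref{df.crown}, for $z\in Z$ both sets have at most two elements and one of them is a singleton. In particular, $I(x_i)=\{i\}$ and $J(y_j)=\{j\}$.

Let $Z_0=\{z\in Z:I(z)=\{1\},\ |J(z)|=2\}$, which is a lower subset of $Z$. For $z\leq z'$ in $Z$ define
\[\omega(z,z')=\begin{cases}-1,&\text{if }z\in Z_0\text{ and }J(z')=\{1\};\\1,&\text{otherwise}.\end{cases}\]
We claim that $\omega(z,z')\omega(z',z'')=\omega(z,z'')$ for $z\leq z'\leq z''$. If $z\notin Z_0$, all three signs are $1$. If $z,z'\in Z_0$, the first sign is $1$ and the other two agree. If $z\in Z_0$ and $z'\notin Z_0$, then $J(z')$ is a singleton, so $J(z'')=J(z')$; now the second sign is $1$ and the other two agree.

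Define operators on $\ell^2(Z)$ by
\[T_p^*\delta_z=\begin{cases}\omega(z,zp)\,\delta_{zp},&\text{if }zp\in Z;\\0,&\text{otherwise}.\end{cases}\]
They are contractions by right cancellation. They form a representation of $P$ by the claim and the convexity of $Z$.

Suppose that $V$ is an isometric dilation of $T$. If $z$ and $z'=zp$ lie in $Z$, then $T_p\delta_{z'}=\omega(z,z')\delta_z$ has norm one, so $V_p\delta_{z'}=T_p\delta_{z'}$. The unit vectors $\xi_z=V_z\delta_z$ therefore satisfy $\xi_{z'}=\omega(z,z')\xi_z$. Among the comparabilities $x_i\leq y_j$ of the crown, only $x_1\leq y_1$ has sign $-1$. Going once around the crown gives $\xi_{x_1}=-\xi_{x_1}$, a contradiction.
\end{proof}

\subsection{Forests in ordered sets without crowns}

The \emph{atoms} of a partially ordered set with least element $0$ are its minimal nonzero elements. We find a forest on the atoms by the greedy algorithm for spanning trees.

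\begin{lemma}\label{lm.forest}
Let $L$ be a well-founded partially ordered set with least element $0$ and no crown. There is a forest on the set of atoms, with each edge labelled by a common upper bound of its endpoints, such that for every $p\in L$, any two atoms below $p$ are joined by a path whose labels are all $\leq p$.
\end{lemma}

\begin{proof}
Process the nonzero elements $p$ in a well-ordering that extends $\leq$. Split $(0,p)=\{x:0<x<p\}$ into the components of its comparability graph, and choose one atom in each component. Join one of the chosen atoms to each of the others by an edge labelled $p$. By induction, the atoms in a single component are already joined by paths with labels $<p$. Hence the required paths exist.

It remains to show that no cycle is created at stage $p$. Otherwise two of the chosen atoms were already connected. There is then a zigzag
\[x_1\leq y_1\geq x_2\leq\cdots\leq y_{n-1}\geq x_n\]
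of nonzero elements preceding $p$ in the well-ordering, with $x_1$ and $x_n$ in different components of $(0,p)$. Among all such zigzags choose one with $n$ minimal, and put $y_n=p$. Clearly $n\geq2$.

If $x_i\leq p$ for some $1<i<n$, then cutting at $x_i$ gives a shorter zigzag of this kind. If $x_i\leq y_j$ with $j<n$ and $j\notin\{i-1,i\}$, we obtain a shortcut. Finally, if $n=2$ and $x_1,x_2\leq z\leq y_1,p$, then $z$ precedes $p$, so $z$ lies in $(0,p)$ and connects $x_1$ to $x_2$. All three possibilities are excluded, so the elements $x_i,y_i$ form a crown. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop.present}
A noetherian cancellative monoid without crowns is right LCM and has a left cycle-free presentation.
\end{proposition}

\begin{proof}
Let $m$ be a minimal common upper bound of $p,q$, and let $y$ be another common upper bound. Interpolation gives $z$ with $p,q\leq z\leq m,y$. Then $z=m$, so $m\leq y$. Thus $P$ is right LCM.

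Since $P$ is noetherian, its atoms generate it. Take the forest of Lemma~\ref{lm.forest}. For each edge $\{a,b\}$ with label $p$, choose words $au'$ and $bv'$ representing $p$, and impose the relation $au'=bv'$. The left graph of these relations is the given forest.

We show by noetherian induction that any two words representing an element $q$ are equivalent under these relations. The case $q=e$ is trivial. If the two words begin with the same letter, their tails represent the same proper factor of $q$, and the induction hypothesis applies. In general, their first letters are joined by a path with labels $\leq q$. Consider an edge $\{a,b\}$ of this path with label $p$, and choose a word $w$ with $q=pw$. Then $au'w$ and $bv'w$ are equivalent words that represent $q$ and begin with $a$ and $b$ respectively. Moving along the path reduces the claim to the first case.
\end{proof}

For the amenable case we need a finite approximation.

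\begin{lemma}\label{lm.finite}
Let $Q$ be a partially ordered set in which every set $\{y\in Q:y\geq x\}$ is free of crowns. Then every finite $F\subset Q$ is contained in a finite $L\subset Q$ with the same property.
\end{lemma}

\begin{proof}
Let $B\subset F$ be nonempty, and write $B^{\downarrow}$ for its set of common lower bounds. Call two elements of $B^\downarrow$ \emph{$B$-equivalent} if they have a common upper bound in $B^\downarrow$. This relation is transitive. Indeed, if $g,g'\leq h$ and $g',g''\leq h'$ in $B^\downarrow$, then interpolation above $g'$ gives an upper bound for $h,h'$ in $B^\downarrow$. Each equivalence class is upward directed.

Let $Z$ be the order convex hull of $F$. For $z\in Z$ put
\[B(z)=\{y\in F:z\leq y\},\qquad A(z)=\{x\in F:x\text{ is $B(z)$-equivalent to }z\},\]
and let $\tau(z)=(A(z),B(z))$. Both sets are nonempty. Order such pairs by declaring $(A,B)\leq(A',B')$ when $A\subset A'$ and $B\supset B'$. Then $\tau$ preserves order and has finite range.

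By induction on this range, we choose for each $\sigma=(A,B)=\tau(z)$ an element $z_\sigma$ that lies above $A$ and satisfies $\tau(z_\sigma)=\sigma$. For $\sigma'<\sigma$, the element $z_{\sigma'}$ belongs to $B^\downarrow$ and lies above an element of $A$, so it is $B$-equivalent to $z$. We may therefore take $z_\sigma\in B^\downarrow$ above $z$, above $A$, and above all these $z_{\sigma'}$. Then $\tau(z_\sigma)=\sigma$.

Let $L$ be the set of all the $z_\sigma$. The map $z\mapsto z_{\tau(z)}$ is an order preserving retraction of $Z$ onto $L$. It fixes each $x\in F$, because $x\in A(x)\cap B(x)$. The retraction carries interpolating elements into $L$, and any crown in $L$ with $n\geq3$ is also a crown in $Q$. Hence $L$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.char}]
Theorem~\ref{thm.main} and Proposition~\ref{prop.obstruct} give $(3)\Rightarrow(1)\Rightarrow(2)$. Proposition~\ref{prop.present} completes the noetherian case.

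Now let $P$ be a submonoid of an amenable group $\Gamma$, assume (2), and let $T$ be a contractive representation on $\cH$. Write $P^*$ for the group of units, on which $T$ is unitary. Choose a set $Q$ of representatives for $\Gamma/P^*$, and write $g=\bar g u_g$ with $\bar g\in Q$ and $u_g\in P^*$. Order $Q$ by $x\leq y$ when $x^{-1}y\in P$. Each set $\{y:y\geq x\}$ is isomorphic to $P/P^*$, so Lemma~\ref{lm.finite} applies. Let $F\subset L\subset Q$ be as in that lemma.

We form a presentation whose generators are the covering pairs $(x,y)$ of $L$. For each $x\in L$, apply Lemma~\ref{lm.forest} to $\{y\in L:y\geq x\}$. For each edge $\{a,b\}$ with label $p$, choose saturated chains from $x$ to $p$ through $a$ and through $b$, and equate the corresponding words. The left graph is a disjoint union of forests. The argument of Proposition~\ref{prop.present}, with downward induction on $x$, shows that all saturated chains from $x$ to $y$ give equivalent words.

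The assignment $(x,y)\mapsto T_{x^{-1}y}$ is a contractive representation of this presentation. Theorem~\ref{thm.main} therefore gives isometries $V_{x,y}$, for $x\leq y$ in $L$, such that
\[V_{x,y}V_{y,z}=V_{x,z},\qquad V_{x,x}=I,\qquad P_\cH V_{x,y}\big|_\cH=T_{x^{-1}y}.\]
For $g\in\Gamma$ and $p,q\in P$ with $\bar g,\overline{gp},\overline{gq}\in F$, put
\[K_g(p,q)=T_{u_{gp}}^*\,P_\cH V_{\bar g,\overline{gp}}^*\,V_{\bar g,\overline{gq}}\big|_\cH\,T_{u_{gq}}.\]
Passing to a pointwise weak cluster point as $F\uparrow Q$, we obtain positive definite kernels $K_g$ of contractions, defined on all of $P\times P$, with
\[K_g(e,p)=T_p,\qquad K_g(sp,sq)=K_{gs}(p,q).\]
Average over $g$ with a right invariant mean on $\Gamma$. The result is a positive definite kernel $K$ with $K(e,p)=T_p$ and $K(sp,sq)=K(p,q)$. Naimark's theorem now gives an isometric dilation of $T$.
\end{proof}

\section{Examples and Applications}\label{sec.ex}

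\subsection{Unitary dilations}

\begin{proposition}\label{prop.unitary}
Every contractive representation of a monoid $P$ has a unitary dilation if and only if both $P$ and $P^{\mathrm{op}}$ have the dilation property.
\end{proposition}

\begin{proof}
Necessity follows by taking adjoints. For the converse, we dilate alternately to isometries and to co-isometries. This gives representations $T^{(k)}$ on spaces $\cH=\cH_0\subset\cH_1\subset\cdots$, each the compression of the next, which are isometric for odd $k$ and co-isometric for even $k>0$. On the completion of the union there are contractions $U_p$ whose compressions are the $T_p^{(k)}$. For odd $k$, equality of norms forces $U_p|_{\cH_k}=T_p^{(k)}$, so $U$ is an isometric representation. Using even $k$, we see in the same way that each $U_p^*$ is an isometry.
\end{proof}

Together with Theorem~\ref{thm.main}, this gives a von Neumann inequality.

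\begin{corollary}\label{cor.vN}
Let $P=\langle S\mid\cR\rangle$ be left and right cycle-free, and let $\Gamma$ be the group with the same presentation. Every contractive representation $T$ of $P$ dilates to a unitary representation of $\Gamma$. Hence
\[\Big\|\sum_p A_p\otimes T_p\Big\|\leq\Big\|\sum_p A_p\otimes p\Big\|_{M_n(\mathrm{C}^*(\Gamma))}\]
for every finitely supported family of matrices $A_p\in M_n$.
\end{corollary}

\subsection{Three classes of monoids}

\begin{corollary}
Let $u,v$ be distinct nonempty words. The monoid $\langle S\mid u=v\rangle$ has the dilation property if and only if $u$ and $v$ begin with different letters. All its contractive representations have unitary dilations if and only if, in addition, $u$ and $v$ end with different letters.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.main} and Proposition~\ref{prop.unitary}, we only have to exclude $u=cu'$ and $v=cv'$. We may assume that $u'=c_1\cdots c_k$ is no longer than $v'$. On a space with orthonormal basis $f_0,\dots,f_k$, let $T_af_i=f_{i-1}$ if $i\geq1$ and $a=c_i$, and let $T_af_i=0$ otherwise. Then $T_u=T_v=0$, while $T_{u'}f_k=f_0$ and $T_{v'}f_k=0$. Every isometric representation satisfies $V_{u'}=V_{v'}$, so $T$ has no isometric dilation.
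\end{proof}

The next result extends Opela's theorem \cite{Opela} from right-angled Artin monoids to all Artin monoids.

\begin{corollary}
An Artin monoid with Coxeter matrix $(m_{ab})$ has the dilation property if and only if the graph joining distinct generators $a,b$ with $m_{ab}<\infty$ is a forest. In that case every contractive representation dilates to a unitary representation of the Artin group.
\end{corollary}

\begin{proof}
This graph is both the left and the right graph of the standard presentation, so Corollary~\ref{cor.vN} applies when it is a forest. Suppose instead that it has a cycle $x_1,\dots,x_n$ with $n\geq3$. Let $y_i$ be the element represented by the braid relation between $x_i$ and $x_{i+1}$. The relations preserve the set of letters occurring in a word, so the $x_i,y_i$ form a crown. Artin monoids are cancellative \cite{BS}, and Proposition~\ref{prop.obstruct} applies.
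\end{proof}

\begin{corollary}
A cancellative commutative monoid $P$ has the dilation property if and only if it contains no crown. If $P$ is finitely generated, this happens exactly when $P/P^*\cong\bN^k$ with $k\leq2$.
\end{corollary}

\begin{proof}
The first statement holds because $P$ embeds in an abelian group. The existence of a crown depends only on $P/P^*$, which is noetherian when $P$ is finitely generated. If there is no crown, then $P/P^*$ has least common multiples by Proposition~\ref{prop.present}, so it is free commutative on its atoms. Finally, $\bN^k$ has a left cycle-free presentation for $k\leq2$, while three generators and their pairwise sums form a crown.
\end{proof}

\subsection{Dynamical systems}

\begin{corollary}\label{cor.dyn}
Let $P$ have a left cycle-free presentation, and let $\gamma_p$ be unital $*$-endomorphisms of $\cA$ with $\gamma_e=\mathrm{id}$ and $\gamma_{pq}=\gamma_q\gamma_p$. Let $\pi$ be a unital representation of $\cA$ on $\cH$, and let $T$ be a contractive representation of $P$ such that
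\[\pi(a)T_p=T_p\,\pi(\gamma_p(a))\qquad(a\in\cA,\ p\in P).\]
Then there are a representation $\pi\oplus\sigma$ of $\cA$ and an isometric dilation $V$ of $T$ that satisfy the same relation.
\end{corollary}

\begin{proof}
Let $X_c=\cA$, with left action given by $\gamma_c$. Then $X_w$ is canonically $\cA$ with left action $\gamma_w$, and we take each $t_{u,v}$ to be the identity. The module $X_c\otimes\cH$ is $\cH$ with the representation $\pi\gamma_c$. Thus covariant pairs are exactly the representations of Definition~\ref{df.system}, and Theorem~\ref{thm.main} applies.
\end{proof}

\begin{example}
Let $(\cA,P,\alpha)$ be a right LCM dynamical system in the sense of \cite{LacaLi}. The left inverses $\gamma_p(a)=\alpha_p^{-1}(\alpha_p(1)a)$ are unital $*$-endomorphisms with $\gamma_{pq}=\gamma_q\gamma_p$ \cite[Proposition 3.7]{LacaLi}. Since $\alpha_p(1)$ is central, the relation in Corollary~\ref{cor.dyn} is equivalent to
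\[T_p\,\pi(a)=\pi(\alpha_p(a))\,T_p.\]
So when $P$ has a left cycle-free presentation, every contractive pair satisfying this weak covariance relation dilates to an isometric pair satisfying it, with no positivity hypothesis on $T$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Adian} S. I. Adian, \emph{Defining relations and algorithmic problems for groups and semigroups}, Proc. Steklov Inst. Math. \textbf{85} (1966).

\bibitem{Ando} T. And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{Boz} M. Bo\.zejko, \emph{Positive-definite kernels, length functions on groups and a noncommutative von Neumann inequality}, Studia Math. \textbf{95} (1989), 107--118.

\bibitem{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem{Davidson} K. R. Davidson, \emph{When locally contractive representations are completely contractive}, J. Funct. Anal. \textbf{128} (1995), 186--225.

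\bibitem{DK} K. R. Davidson and E. G. Katsoulis, \emph{Semicrossed products of the disk algebra}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3479--3484.

\bibitem{Dehornoy} P. Dehornoy, \emph{The subword reversing method}, Internat. J. Algebra Comput. \textbf{21} (2011), 71--118.

\bibitem{LacaLi} M. Laca and B. Li, \emph{Dilation theory for right LCM semigroup dynamical systems}, arXiv:2102.08439.

\bibitem{Li} B. Li, \emph{Regular dilation and Nica-covariant representation on right LCM semigroups}, arXiv:1710.09004.

\bibitem{LiSur} B. Li and M. Suryawanshi, \emph{An Ando-type dilation on right LCM monoids}, arXiv:2512.20930.

\bibitem{Mlak} W. Mlak, \emph{Unitary dilations in case of ordered groups}, Ann. Polon. Math. \textbf{17} (1966), 321--328.

\bibitem{Opela} D. Opela, \emph{A generalization of And\^o's theorem and Parrott's example}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2703--2710.

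\bibitem{Parrott} S. Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Popescu} G. Popescu, \emph{Positive definite kernels on free product semigroups and universal algebras}, Math. Scand. \textbf{84} (1999), 137--160.

\bibitem{Sloc} M. S{\l}oci\'nski, \emph{Unitary dilation of two-parameter semi-groups of contractions}, Bull. Acad. Polon. Sci. \textbf{22} (1974), 1011--1014.

\bibitem{Solel} B. Solel, \emph{Representations of product systems over semigroups and dilations of commuting CP maps}, J. Funct. Anal. \textbf{235} (2006), 593--618.

\bibitem{Nagy} B. Sz.-Nagy, \emph{Sur les contractions de l'espace de Hilbert}, Acta Sci. Math. (Szeged) \textbf{15} (1953), 87--92.

\end{thebibliography}

\end{document}
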